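\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\bU}{\mathbf U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\supp}{supp}

\title{\bfseries The Thin Wall Limit of the Field--Fluid Model\\
for Cosmological Phase Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

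\begin{document}
\maketitle

\begin{abstract}
We prove convergence of solutions of the field--fluid model for first-order
phase transitions in the early universe as the wall thickness $\eps$ tends to
zero, in three space dimensions and without symmetry. The model couples a scalar
field by friction to a relativistic perfect fluid. The limit consists of the
relativistic Euler equations in two phases, the Rankine--Hugoniot conditions, and
a kinetic relation. For detonations in transitions of small but fixed strength,
convergence holds for well-prepared data as long as the limit stays smooth. No
spectral stability hypothesis is made. The proof rests on a weighted energy
estimate for the linearized system, in which conservation of energy--momentum
controls the displacement of the wall. For analytic fronts we construct
converging solutions in a fixed neighborhood of the initial wall. This second
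result covers nondegenerate deflagrations and detonations of any strength, stable
or not.
\end{abstract}

\section{Introduction and Main Results}

A first-order phase transition in the early universe proceeds through the growth
of bubbles of a new phase in a supercooled plasma. The bubble walls set the plasma
in motion, and this motion is a source of gravitational waves. Two descriptions
are in use. In the first, the wall is a layer in which a scalar field passes
between two minima of its potential. This model was introduced by Ignatius,
Kajantie, Kurki-Suonio, and Laine \cite{IKKL} and underlies simulations such as
\cite{HHRW}. In the second, the wall is a discontinuity of a relativistic fluid,
see \cite{Steinhardt,EKNS}. Since bubbles become many orders of magnitude larger
than the thickness of their walls, predictions depend on the consistency of the
two descriptions. Our aim is to prove this consistency for walls of general shape.

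We work on $\R\times\TT^3$ with the metric $g=\operatorname{diag}(-1,1,1,1)$. A dot
denotes the Minkowski product and $\Box=\partial\cdot\partial$. The unknowns are
the field $\phi$, the temperature $T>0$, and the future-directed unit timelike
velocity $u$. We write $U=(\phi,\beta)$ with $\beta=u/T$. In units of the bubble
size, the model \cite[(9)]{IKKL} reads
\begin{subequations}\label{eq:FF}
\begin{align}
-\eps^2\Box\phi+\eps\eta\,u\cdot\partial\phi+V_\phi(\phi,T)&=0,\label{eq:FF1}\\
\partial_\mu\Theta^{\mu\nu}&=0,\label{eq:FF2}
\end{align}
\end{subequations}
where
\begin{gather*}
\Theta^{\mu\nu}=\Theta_f^{\mu\nu}+\eps^2\big(\partial^\mu\phi\,\partial^\nu\phi
-\tfrac12g^{\mu\nu}\partial\phi\cdot\partial\phi\big),\\
\Theta_f^{\mu\nu}=Tp_T\,u^\mu u^\nu+p\,g^{\mu\nu},\qquad
p(\phi,T)=\alpha^{-1}T^4-V(\phi,T).
\end{gather*}
Here $V$ is the effective potential, $\eta>0$ is the friction coefficient, and
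$\eps>0$ is proportional to the wall thickness. The constant $\alpha>0$ compares
$V$ with the radiation pressure, so it measures the strength of the transition.
We keep $V,\eta,\alpha$ fixed as $\eps\to0$. A state is \emph{admissible} if
$0<p_T<Tp_{TT}$, so that the sound speed $c_s=(p_T/(Tp_{TT}))^{1/2}$ lies in
$(0,1)$.

The old phase ($+$) and the new phase ($-$) correspond to branches $\phi^\pm(T)$
of local minima of $V(\cdot,T)$. In the limit they occupy regions $\Omega^\pm$
separated by a timelike hypersurface $\Sigma=\bigcup_t\{t\}\times\Gamma_t$, whose
unit normal $n$ points into $\Omega^+$. With $U^\pm=(\phi^\pm(T^\pm),\beta^\pm)$,
the limit system is
\begin{subequations}\label{eq:limit}
\begin{align}
&\partial_\mu\Theta_f^{\mu\nu}(U^\pm)=0&&\text{in }\Omega^\pm,\\
&U^-(y)\text{ and }U^+(y)\text{ are joined by a planar wall with normal }n(y)
&&\text{for }y\in\Sigma.\label{eq:limit2}
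\end{align}
\end{subequations}
A \emph{planar wall} is a solution $U_0=(\Phi,B)(z)$, $z\in\R$, of
\begin{equation}\label{eq:planar}
\Phi''-\eta(u\cdot n)\Phi'=V_\phi,\qquad
n_\mu\Theta_f^{\mu\nu}(U_0)+\tfrac12\Phi'^2n^\nu=J^\nu,\qquad
U_0(\pm\infty)=U^\pm,
\end{equation}
with $J$ independent of $z$. Condition \eqref{eq:limit2} contains the
Rankine--Hugoniot conditions and one further scalar equation, the kinetic
relation. The front is a \emph{detonation} if the plasma enters it supersonically
and a \emph{deflagration} if it enters subsonically.

\begin{assumption}\label{ass}
The functions $V$ and $\phi^\pm$ are smooth, with $V_\phi=0$ and $V_{\phi\phi}>0$
at $(\phi^\pm(T),T)$. The pair $(\Sigma,U^\pm)$ solves \eqref{eq:limit} on an open
time interval containing $[0,t_*]$. The $\Gamma_t$ are smoothly evolving closed
embedded surfaces, and $U^\pm$ are smooth up to $\Sigma$. All values of $U^\pm$
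and of the walls $U_0(\cdot,y)$ are admissible.
\end{assumption}

We use the coordinates $x=y+rn(y)$ with $y\in\Sigma$ and $|r|<2r_0$. We fix a
smooth even $\chi_0\colon\R\to[0,1]$ that is supported in $(-2,2)$ and equals $1$
on $[-1,1]$. The expected leading order of the solution is
\[
U^{(0)}(x)=U^\pm(x)+\chi_0(r/r_0)\big(U_0(r/\eps,y)-U^\pm(y)\big),
\qquad x\in\Omega^\pm .
\]

We call $V$ \emph{bistable} on an open interval $I$ if, for $T\in I$, we have
$V(\phi^-(T),T)<V(\phi^+(T),T)$ and $V(\cdot,T)$ has exactly one critical point
between the two minima. Then there is a unique $\kappa_0(T)>0$ for which
\begin{equation}\label{eq:q}
q''+\kappa_0q'=V_\phi(q,T),\qquad q(\pm\infty)=\phi^\pm(T)
\end{equation}
has a solution with $q'\neq0$, see \cite{FM}. For small $\alpha$ these solutions
continue to planar walls, cf.\ Lemma~\ref{lem:weak}. They are detonations if
$\eta<\sqrt2\kappa_0$ and deflagrations if $\eta>\sqrt2\kappa_0$.

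\begin{thm}[Smooth detonations]\label{thm:smooth}
Let $V$ be bistable on $I$. Let $\mathcal K$ be a compact set of future-directed
timelike vectors $\beta$ whose temperatures satisfy $T\in I$ and
$\eta<\sqrt2\kappa_0(T)$. There is $\alpha_0=\alpha_0(V,\eta,\mathcal K)>0$ with
the following property.

Let $\alpha\in(0,\alpha_0]$, and let Assumption~\ref{ass} hold with
$\beta^+(\Sigma)\subset\mathcal K$ and with the walls of Lemma~\ref{lem:weak}.
Then there is $K\geq3$ such that for every $N\geq2K$ there are $\eps_0,C_N>0$ and
smooth functions $U_A=(\phi_A,\beta_A)$, depending on $\eps$, for which the
following holds. If $\eps\leq\eps_0$ and smooth initial data for \eqref{eq:FF}
satisfy
\[
\|\bU(0)\|_{H^3(\TT^3)}\leq\eps^N,\qquad\text{where }
\bU=\big(\phi_\eps-\phi_A,\ \eps\partial(\phi_\eps-\phi_A),\
\beta_\eps-\beta_A\big),
\]
then the solution $U_\eps$ is smooth on $[0,t_*]\times\TT^3$ and
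\begin{equation}\label{eq:conv}
\sup_{t\in[0,t_*]}\|\bU(t)\|_{H^3(\TT^3)}\leq\eps^{N-K},\qquad
\|U_\eps-U^{(0)}\|_{L^\infty([0,t_*]\times\TT^3)}\leq C_N\eps .
\end{equation}
\end{thm}

The second result needs neither small $\alpha$ nor a supersonic flow. Its
nondegeneracy hypothesis, stated in Definition~\ref{def:reg}, concerns only the
ordinary differential equation \eqref{eq:planar}.

\begin{thm}[Analytic fronts]\label{thm:analytic}
Let $\alpha>0$ be arbitrary and let Assumption~\ref{ass} hold. Suppose that $V$ is
real analytic, that near $\{0\}\times\Gamma_0$ the hypersurface $\Sigma$ is
analytic and $U^\pm$ extend analytically across it, and that the family of walls
is regular and analytic there. Then there are a neighborhood $\mathcal O$ of
$\{0\}\times\Gamma_0$ in $\R\times\TT^3$ and $\eps_0,C>0$ such that, for every
$\eps\leq\eps_0$, system \eqref{eq:FF} has a smooth solution $U_\eps$ in
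$\mathcal O$ with
\[
\|U_\eps-U^{(0)}\|_{L^\infty(\mathcal O)}\leq C\eps .
\]
\end{thm}

\begin{rem}
In both theorems $U_\eps$ converges to $U^+1_{\Omega^+}+U^-1_{\Omega^-}$ in
$L^\infty_tL^s_x$, $1\leq s<\infty$, at the optimal rate $\eps^{1/s}$. The
threshold $\alpha_0$ does not depend on the shape of the bubbles, on the flow
inside them, or on $t_*$. If the old phase is at rest at a constant temperature,
then $\mathcal K$ is a point. In that case the $\Gamma_t$ are parallel surfaces
moving at constant speed, so Theorem~\ref{thm:smooth} justifies Huygens' principle
for the walls.
\end{rem}

\begin{rem}
Theorem~\ref{thm:analytic} is local in space and time. One should not expect
Theorem~\ref{thm:smooth} to hold in the same generality: according to the linear
analyses \cite{Huet,MM1,MM2}, some deflagrations and the slower branch of weak
detonations are unstable. We do not treat sonic (Jouguet) fronts, nucleation,
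collisions of walls, or shocks in the bulk.
\end{rem}

\paragraph{Literature overview.}
The planar equations \eqref{eq:planar} were derived and solved numerically in
\cite{IKKL}. For recent time-dependent computations see \cite{LV}. The stability
of detonations has been discussed for infinitely thin planar walls. Huet et al.\
\cite{Huet} argued that weak detonations are always stable. Abney \cite{Abney}
observed that this argument omits perturbations behind the wall, and M\'egevand and
Membiela \cite{MM2} found an unstable branch. Le Floch and LeFloch \cite{LL} recently
formulated kinetic relations for relativistic phase boundaries in general, leaving
aside their derivation from small-scale models. We are not aware of an earlier
convergence theorem for \eqref{eq:FF}, even under a symmetry assumption.

Without a fluid, interfaces of semilinear wave equations with balanced potentials
follow timelike minimal surfaces, by results of Jerrard \cite{Jerrard} and del
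Pino, Jerrard, and Musso \cite{dPJM}. Limits of damped wave equations to mean
curvature flow are studied in \cite{HN,FLM}. For conservation laws, the closest
result is due to Gu\`es, M\'etivier, Williams, and Zumbrun \cite{GMWZ}. They obtain
curved nonclassical shocks as small viscosity limits under an Evans function
condition. System \eqref{eq:FF} has no viscosity, and we assume no such condition.

\paragraph{Strategy and Novelties.}
Following de Mottoni and Schatzman \cite{dMS}, we construct approximate solutions
of high order and estimate the linearized system. In our construction the
hypersurface $\Sigma$ is never corrected. The solvability conditions are met by
adjusting the energy--momentum flux through it.

As in the work of Abels, Fei, Liu, and Moser \cite{AFLM} on the
Navier--Stokes/Allen--Cahn system, the linear estimate uses an $\eps$-dependent
weight and treats the displacement of the interface separately. Our weight is
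exponential near the wall. Such weights are known for damped hyperbolic fronts
\cite{GJ} and, for transversal characteristic fields, from Goodman \cite{Goodman}.
We also twist derivatives by a ground state, as in \cite{HW}.

There are two new points. First, a single multiplier is tangent to the wall inside
the layer and parallel to $u$ far from it, where the coupling between field and
fluid then cancels. Second, the one term that the dissipation does not control
contains the linearized energy--momentum flux through the wall. By \eqref{eq:FF2}
it is a time derivative up to small errors.

For Theorem~\ref{thm:analytic} we bound the inner expansion in norms of Nagumo
type \cite{Nagumo}. Truncation at order $c/\eps$ leaves an error of order
$e^{-c/\eps}$ in a fixed neighborhood of the wall. For a short time this dominates
any growth $e^{Ct/\eps}$. G\'erard \cite{Gerard} used this last argument for the
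semiclassical Schr\"odinger equation.

Section~\ref{sec:prelim} treats planar walls and approximate solutions.
Section~\ref{sec:lin} contains the linear estimates. Theorems~\ref{thm:smooth} and
\ref{thm:analytic} are proved in Sections~\ref{sec:smooth} and \ref{sec:analytic}.

\section{Notations and Preliminaries}\label{sec:prelim}

We write $D=\eps\partial$, $z=r/\eps$, and $\Pi=g+u\otimes u$. Tensors are always
given by their Cartesian components, and $|\cdot|$ is the Euclidean norm of these.
A prime denotes $\partial_z$.

\subsection{Symmetric Hyperbolic Form}\label{sec:sym}

The variable $\beta$ is the usual symmetrizing variable, cf.\ \cite{RS}. A
variation $b$ of $\beta$ changes $T$ by $T^2u\cdot b$ and $u$ by $T\Pi b$. Hence
$\Theta_f^{\mu\nu}=\partial(p\beta^\mu)/\partial\beta_\nu$, and the operators
$A^\mu=\partial_\beta\Theta_f^{\mu\,\cdot}$ are symmetric. For a covector $\zeta$
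one computes
\begin{equation}\label{eq:A}
b\cdot\zeta_\mu A^\mu b=T^2p_T\Big[(\zeta\cdot u)\big(c_s^{-2}(u\cdot b)^2
+b\cdot\Pi b\big)+2(u\cdot b)\,\zeta\cdot\Pi b\Big].
\end{equation}
This form is nondegenerate if $\zeta\cdot u\neq0$ and
$(\zeta\cdot u)^2\neq c_s^2\,\zeta\cdot\Pi\zeta$. It is definite, with the sign of
$\zeta\cdot u$, if $(\zeta\cdot u)^2>c_s^2\,\zeta\cdot\Pi\zeta$. In particular
$A^0$ is positive definite. We put $A^n=n_\mu A^\mu$.

The Euler equations in \eqref{eq:limit} have coefficients $A_\pm^\mu$ of the same
form, with the pressures $p^\pm(T)=p(\phi^\pm(T),T)$. Since $p^\pm_T=p_T$ and
$p^\pm_{TT}=p_{TT}+V_{\phi T}^2/V_{\phi\phi}$, their sound speeds do not exceed
$c_s$. So $n_\mu A^\mu_\pm$ is negative definite wherever $A^n(U^\pm)$ is.

Define
\begin{align*}
\mathcal P_1(U)&=-D\cdot D\phi+\eta\,u\cdot D\phi+V_\phi,\\
\mathcal P_2(U)&=A^\mu D_\mu\beta+(u\cdot D\phi)(\eta D\phi-TV_{\phi T}u).
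\end{align*}
The chain rule gives, for every smooth $U$,
\begin{equation}\label{eq:cons}
D_\mu\Theta^{\mu\nu}=\mathcal P_2^\nu(U)-\mathcal P_1(U)D^\nu\phi .
\end{equation}
Thus \eqref{eq:FF} is equivalent to $\mathcal P(U)=0$.

With $\psi=D\phi$ and the equations $D_0\phi=\psi_0$, $D_0\psi_i=D_i\psi_0$, this
becomes a symmetric hyperbolic system
\begin{equation}\label{eq:first}
\mathbb A^\mu(\mathsf U)D_\mu\mathsf U=\mathbb F(\mathsf U),\qquad
\mathsf U=(\phi,\psi,\beta),
\end{equation}
where $\mathbb A^\mu$ and $\mathbb F$ do not depend on $\eps$. It implies
$D_0(\psi_i-D_i\phi)=0$. Smooth data for a symmetric hyperbolic system have a
unique smooth solution, which continues as long as it is bounded in $H^3(\TT^3)$
and stays in a compact set of admissible states, see \cite[Chapter~2]{Majda}.

\subsection{Planar Walls}

Let $\cS_j$ be the class of smooth functions $f(z,y)$ on $\R\times\Sigma$ with the
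following property. There are polynomials $f^\pm$ in $z$ of degree at most $j$,
with coefficients smooth in $y$, such that each derivative of $f-f^\pm$ decays
exponentially as $z\to\pm\infty$, locally uniformly in $y$. Along a planar wall we
set
\[
\kappa=-\eta\,u\cdot n,\qquad k=T^2V_{\phi T}u+\eta T\Phi'\Pi n,\qquad
l^\nu=n_\mu\partial_\phi\Theta_f^{\mu\nu},
\]
and, if $A^n$ is invertible,
\[
a_1=\kappa+\Phi'k\cdot(A^n)^{-1}n,\qquad a_0=V_{\phi\phi}-k\cdot(A^n)^{-1}l,\qquad
\rho_0=\exp\int_0^za_1\dd z' .
\]

\begin{defn}\label{def:reg}
A family $U_0\in\cS_0$ of planar walls is \emph{regular} if for every $y$:
\begin{enumerate}
\item[(i)] $\Phi'\neq0$ on $\R$, and $A^n$ is invertible on $[-\infty,\infty]$;
\item[(ii)] $a_0(\pm\infty)>0$;
\item[(iii)] the vector $M=\int_\R\rho_0\Phi'(A^n)^{-1}k\dd z$ is not zero.
\end{enumerate}
It is \emph{analytic} if it extends holomorphically in $y$ to a complex
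neighborhood, on which $U_0-U^\pm$ and its $z$-derivatives decay exponentially and
uniformly.
\end{defn}

By (i), $B$ can be eliminated from \eqref{eq:planar}, which leaves a second order
equation for $\Phi$. Condition (ii) says that its end states are saddles.
Condition (iii) says that their connection breaks transversally when $J$ varies.

Differentiation of \eqref{eq:planar} yields, with $\sigma=\Phi''/\Phi'$,
\begin{equation}\label{eq:transl}
B'=\Phi'\mathsf b,\quad \mathsf b=-(A^n)^{-1}(l+\Phi''n),\qquad
\sigma'+\sigma^2+\kappa\sigma=V_{\phi\phi}+k\cdot\mathsf b .
\end{equation}
Equivalently, $\Phi'$ lies in the kernel of
\[
L=\partial_z^2+a_1\partial_z-a_0=(\partial_z+a_1+\sigma)(\partial_z-\sigma).
\]
By (ii) the characteristic roots of $L$ at $\pm\infty$ have opposite signs. Since
$\Phi'$ decays, $\sigma$ tends to the decaying root. The other root is
$-a_1-\sigma$. Hence, locally uniformly in $y$, there is $m>0$ with
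\begin{equation}\label{eq:roots}
\pm\sigma(\pm\infty)\leq-2m,\qquad\pm(a_1+\sigma)(\pm\infty)\leq-2m .
\end{equation}
In particular the integral in (iii) converges.

The limits of $\sigma$ are repelling, as $z\to\pm\infty$, for the Riccati equation
$\sigma'+\sigma^2+a_1\sigma=a_0$. So for large $|z|$ one obtains $\sigma$ by
integrating from $\pm\infty$ and applying the contraction principle. This shows
that $\sigma\in\cS_0$, and that $\sigma$ is holomorphic in $y$ in the analytic case.

Choose a vector $\mathsf e(y)$ with $M\cdot\mathsf e=1$, smooth or analytic as
appropriate, and define
\[
\cL_0(\varphi,b,s)=\big(\varphi''+\kappa\varphi'-V_{\phi\phi}\varphi-k\cdot b,\ \
A^nb+l\varphi+\Phi'\varphi'n-s\,\mathsf e\big).
\]
Here $s$ is a scalar independent of $z$.

\begin{lem}\label{lem:inverse}
Let the family be regular and let $f=(f_1,f_2)$ grow at most polynomially in $z$.
Then $\cL_0(\varphi,b,s)=f$, $\varphi(0)=0$, has a unique solution $\mathcal Rf$ of
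at most polynomial growth. If $f\in\cS_j$, then $\mathcal Rf\in\cS_j$.
\end{lem}

\begin{proof}
Elimination of $b$ gives $L\varphi=F:=f_1+k\cdot(A^n)^{-1}(f_2+s\,\mathsf e)$.
Since $M\cdot\mathsf e=1$, the necessary condition $\int\rho_0\Phi'F\dd z=0$
determines $s$. Then
\begin{equation}\label{eq:green}
\varphi'-\sigma\varphi=\frac1{\rho_0\Phi'}\int_{\pm\infty}^z\rho_0\Phi'F\dd z',
\qquad
\varphi=\Phi'\int_0^z\frac{\varphi'-\sigma\varphi}{\Phi'}\dd z' .
\end{equation}
Both signs give the same function, and we use the sign of $z$. By
\eqref{eq:roots}, both integral operators then have kernels bounded by
$Ce^{-m|z-z'|}$. This proves existence and uniqueness.

Each formula solves an equation $v'+av=F_1$ with $a\in\cS_0$ and $a^\pm\neq0$. If
$F_1\in\cS_j$, subtract the polynomial solution of $v'+a^\pm v=F_1^\pm$, which has
degree at most $j$. The difference grows at most polynomially and solves the
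equation with an exponentially decaying source. Therefore it decays exponentially.
Derivatives are treated in the same way by induction.
\end{proof}

\begin{lem}\label{lem:weak}
Let $V$ be bistable on $I$, and let $\beta^+$ range in a compact set on which
$T^+\in I$ and $\eta\neq\sqrt2\kappa_0(T^+)$. For small $\alpha$ there is a smooth
function $\kappa_\alpha=\kappa_0+O(\alpha)$ such that, whenever
\begin{equation}\label{eq:kinetic}
-\eta\,u^+\cdot n=\kappa_\alpha(T^+),
\end{equation}
there is a planar wall $U_0=(q,\beta^+)+O(\alpha)$ with upstream state $U^+$. These
walls form regular families, which are analytic if $V$, $\beta^+$, and $n$ are.
With $m,C_i,C$ independent of $\alpha$, they satisfy \eqref{eq:roots} and
\begin{equation}\label{eq:uniform}
\begin{gathered}
|\partial_z^i\Phi|+|\partial_z^i\sigma|+\alpha^{-1}|\partial_z^iB|
\leq C_ie^{-m|z|}\quad(i\geq1),\\
|(A^n)^{-1}|+|\mathsf b|\leq C\alpha,\qquad \min(\kappa,a_1)\geq2m .
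\end{gathered}
\end{equation}
If $\eta<\sqrt2\kappa_0$, then also $b\cdot A^nb\leq-(C\alpha)^{-1}|b|^2$.
\end{lem}

\begin{proof}
Take $J^\nu=n_\mu\Theta_f^{\mu\nu}(U^+)$ and multiply the second equation of
\eqref{eq:planar} by $\alpha$. The result is smooth at $\alpha=0$, where it is
solved by $B=\beta^+$ and where $c_s^2=1/3$. Put $\kappa^+=-\eta u^+\cdot n$. By
\eqref{eq:A}, the limit of $\alpha A^n$ is invertible if
$0<\sqrt2\kappa^+\neq\eta$, and negative definite if $\sqrt2\kappa^+>\eta$. The
implicit function theorem expresses $B=\beta^++O(\alpha)$ in terms of
$(\Phi,\Phi')$.

What remains is a planar system for $(\Phi,\Phi')$. By Lorentz invariance it
depends only on $(T^+,\kappa^+,\alpha)$. At $\alpha=0$, $\kappa^+=\kappa_0$ it has
the saddle connection \eqref{eq:q}. The Melnikov integral with respect to
$\kappa^+$ is $\int e^{\kappa_0z}q'^2\dd z\neq0$. So the connection persists for a
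unique nearby value $\kappa^+=\kappa_\alpha(T^+)$. We normalize it by
$2\Phi(0)=\phi^+(T^+)+\phi^-(T^+)$.

By the stable manifold theorem the connection is smooth, respectively analytic, in
the parameters, and it converges at a uniform exponential rate. It is monotone,
because $q'\neq0$ and the eigenvectors at the saddles are transversal to
$\{\Phi'=0\}$. This gives the stated bounds and (i). Condition (ii) follows from
$a_0=V_{\phi\phi}+O(\alpha)$.

Finally, $\alpha^{-1}M$ tends to the image of $\int e^{\kappa_0z}q'k\dd z$ under an
invertible matrix. The part of this integral orthogonal to $u^+$ is
$\eta T^+\Pi n\int e^{\kappa_0z}q'^2\dd z\neq0$. This proves (iii).
\end{proof}

\subsection{Approximate Solutions}

In the coordinates $(r,y)$ we have $\partial_\mu=n_\mu\partial_r+\nabla_\mu$. The
$\nabla_\mu$ are vector fields in $y$ with coefficients depending on $(r,y)$, and
$n\cdot\nabla=0$, $\partial_rn=0$. Put $H=\partial_\mu n^\mu$. For a function of
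$(z,y)$ we have $D\phi=n\phi'+\eps\nabla\phi$, and \eqref{eq:FF} follows from
\begin{subequations}\label{eq:inner}
\begin{align}
\phi''-\eta(u\cdot n)\phi'-V_\phi+\eps(H\phi'-\eta\,u\cdot\nabla\phi)
+\eps^2\nabla\cdot\nabla\phi&=0,\label{eq:inner1}\\
n_\mu\Theta^{\mu\nu}-J^\nu-s\,\mathsf e^\nu
+\eps\int_0^z\nabla_\mu\Theta^{\mu\nu}\dd z'&=0.\label{eq:inner2}
\end{align}
\end{subequations}
The coefficients are evaluated at $r=\eps z$, and $s=s(y)$ is an additional
unknown.

\begin{lem}\label{lem:formal}
For a regular family, \eqref{eq:inner} has a unique formal solution
$\sum_{j\geq0}\eps^jU_j$, $\sum_{j\geq1}\eps^js_j$ with leading term $U_0$ such
that $U_j\in\cS_j$ and $\phi_j(0,y)=0$ for $j\geq1$.
\end{lem}

\begin{proof}
At order $\eps^j$ the equations read $\cL_0(U_j,s_j)=f_j$, where $f_j$ depends only
on terms of lower order. We have $\cS_i\cS_j\subset\cS_{i+j}$, and each
multiplication by $z$ or integration in $z$ comes with a factor $\eps$. Hence
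$f_j\in\cS_j$ by induction, and Lemma~\ref{lem:inverse} applies.
\end{proof}

\begin{prop}\label{prop:approx}
Let Assumption~\ref{ass} hold with a regular family for which $A^n$ is negative
definite. For every $N$ there is a smooth $U_A$ on $[0,t_*]\times\TT^3$ such that,
for small $\eps$ and all multi-indices $\gamma$,
\[
|D^\gamma\mathcal P(U_A)|\leq C_{N,\gamma}\eps^{N+1},\qquad
|D^\gamma(U_A-U^{(0)})|\leq C_{N,\gamma}\,\eps\quad\text{in }\Omega^\pm .
\]
\end{prop}

\begin{proof}
\emph{Step 1: Outer expansion.}
A formal solution $\sum\eps^jU_j^{\rm out}$ in $\Omega^\pm$ with
$U_0^{\rm out}=U^\pm$ has to satisfy two conditions for $j\geq1$. First,
\eqref{eq:FF1} expresses $\phi_j^{\rm out}$ through $\beta_j^{\rm out}$ and terms
of lower order, since $V_{\phi\phi}>0$. Second,
\begin{equation}\label{eq:outer}
\partial_\mu(A_\pm^\mu\beta_j^{\rm out})=F_j,
\end{equation}
where $F_j$ depends only on terms of lower order.

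The polynomial parts of the $U_j$ solve \eqref{eq:FF} formally. Because their
degrees are at most $j$, the substitution $z=r/\eps$ rearranges their sum into a
formal solution $\sum\eps^j\widehat U_j^\pm$ whose coefficients are formal power
series in $r$. The series $\widehat U_0^\pm$ is the Taylor series of $U^\pm$, since
both have the same value on $\Sigma$ and $\Sigma$ is noncharacteristic. We construct
$U_j^{\rm out}$ inductively so that its Taylor series at $\Sigma$ is
$\widehat U_j^\pm$.

By Borel's lemma there is a smooth function with the required Taylor series. Its
defect in \eqref{eq:outer} vanishes to infinite order on $\Sigma$. Extend this
defect by zero across $\Sigma$, and extend $A_\pm^\mu$ to symmetric hyperbolic
coefficients on $[0,t_*]\times\TT^3$.

For $\Omega^-$, remove the defect by solving forward in time with zero data at
$t=0$. Since $n_\mu A_-^\mu$ is negative definite on $\Sigma$, the energy
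inequality in $\Omega^+$ shows that the correction vanishes there. For $\Omega^+$,
solve backward from $t=t_*$. By the same sign condition this correction vanishes in
$\Omega^-$. In both cases the correction is smooth and does not change the Taylor
series at $\Sigma$.

\emph{Step 2: Gluing.}
Let $U^{\rm in}$ and $U^{\rm out}$ be the two expansions truncated at order $N'$,
and put
\[
U_A=\chi_0(r/\sqrt\eps)\,U^{\rm in}+\big(1-\chi_0(r/\sqrt\eps)\big)U^{\rm out}.
\]
For $|r|\leq2\sqrt\eps$ we have $\eps^jf=O(\eps^{j/2})$ if $f\in\cS_j$. Therefore
$\mathcal P(U^{\rm in})=O(\eps^{N'/2})$ there. By Taylor's formula, $U^{\rm out}$
differs there by $O(\eps^{N'/2})$ from the polynomial part of $U^{\rm in}$.

The remaining part of $U^{\rm in}$ equals $U_0-U^\pm(y)+O(\eps)$, and it is
$O(\eps^\infty)$ for $|r|\geq\sqrt\eps$. All these bounds persist under $D^\gamma$.
The claim follows for $N'=2N+2$.
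\end{proof}

\section{Energy-Type Estimates for the Linearized System}\label{sec:lin}

In this section and the next, the hypotheses of Theorem~\ref{thm:smooth} are in
force. We study the linearization $\cL(\varphi,b)=f$ of $\mathcal P$ at $U_A$:
\begin{subequations}\label{eq:lin}
\begin{align}
-D\cdot D\varphi+\eta\,u\cdot D\varphi+V_{\phi\phi}\varphi+k\cdot b&=f_1,
\label{eq:lin1}\\
A^\mu D_\mu b-TV_{\phi T}(u\cdot D\varphi)u+\mathcal C\bU&=f_2.\label{eq:lin2}
\end{align}
\end{subequations}
Here $\bU=(\varphi,D\varphi,b)$ and $k=T^2V_{\phi T}u+\eta T\Pi D\phi_A$. Each
entry of the matrix $\mathcal C$ contains a factor $DU_A$.

\begin{thm}\label{thm:lin}
If $\alpha_0$ is small, there is $K_0$, independent of $N$, such that smooth
solutions of \eqref{eq:lin} satisfy
\[
\|\bU(t)\|_{L^2}\leq\eps^{-K_0}\Big(\|\bU(0)\|_{L^2}
+\sup_{[0,t]}\|f\|_{L^2}\Big)
\]
for $t\in[0,t_*]$ and all sufficiently small $\eps$.
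\end{thm}

The proof is given at the end of this section.

\subsection{Weights and Modified Unknowns}

The constants $c,C$, and those in $O(\cdot)$, depend only on $V,\eta,\mathcal K$.
Constants $C_*$ may also depend on $\alpha$ and on the limit solution, but not on
$N$. We take $\eps$ small in terms of all of these and of $N$, and put
$\eps_*=\eps|\log\eps|$.

For functions, $\equiv$ means equality up to an error bounded by $C_*\eps_*$. For
expressions that are linear or quadratic in $\bU$, it means equality up to
$C_*\eps_*|\bU|$ or $C_*\eps_*|\bU|^2$, respectively. Note that
$C_{N,\gamma}\,\eps\equiv0$.

From now on $y$ denotes the point of $\{t\}\times\Gamma_t$ nearest to $x$ in its
time slice, while $r$ keeps its meaning. This changes $y$ by at most $C_*|r|$. The
coordinate field $Z=\partial_r$ is now spatial, with $Z\cdot n=1$ and $|Z|\leq C$
near $\Sigma$. The quantities $\Phi,\sigma,\mathsf b,\kappa,a_1,\rho_0,(A^n)^{-1}$
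are those of the planar wall at $(z,y)$.

Let $\ell=|\log\eps|/m$. We shall use the following consequences of
Proposition~\ref{prop:approx} and \eqref{eq:uniform}. On sets $|z|\leq C_*\ell$,
the coefficients of \eqref{eq:lin} and their $D$-derivatives agree with the planar
ones in the sense of $\equiv$. Outside $\{|z|\leq\ell\}$ we have $DU_A\equiv0$.
Moreover, since $A^\mu=O(\alpha^{-1})$, $\partial_\phi A^\mu=O(1)$, and
$B'=O(\alpha e^{-m|z|})$ along the wall,
\begin{equation}\label{eq:coeff}
\mathcal C,\ DA^\mu,\ D(TA^\mu)\equiv O(e^{-m|z|}),\qquad
Du\equiv O(\alpha e^{-m|z|}).
\end{equation}

We use two cut-off functions, $\chi=\chi_0(z/\ell)$ and
\[
\vartheta=\chi_0\Big(\frac z{4\ell+|\log\eps|/\alpha}\Big)
\exp\Big(-\alpha\int_0^{|z|}\big(1-\chi_0(\tfrac{z'}{2\ell})\big)\dd z'\Big).
\]
Thus $\vartheta=1$ for $|z|\leq2\ell$, $\vartheta=0$ for $|z|\geq C_*\ell$, and
\[
|\vartheta'|\leq\alpha\vartheta+\eps,\qquad|\chi'|\leq\alpha,\qquad
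e^{-m|z|}\leq\vartheta+\eps .
\]
The weights are
\[
\rho=\exp\Big(\chi_0(r/r_0)\int_0^z\vartheta a_1\dd z'\Big),\qquad
G=\exp\Big(\chi_0(r/r_0)\int_0^z\chi\sigma\dd z'\Big),
\]
extended by $1$. They satisfy $D\log\rho\equiv\vartheta a_1n$,
$D\log G\equiv\chi\sigma n$, and $\eps^{C_*}\leq\rho\leq\eps^{-C_*}$. Also
$\rho=\rho_0$ for $|z|\leq2\ell$.

We introduce the unknowns
\[
\xi=GD(\varphi/G)\equiv D\varphi-\chi\sigma n\varphi,\qquad
\bar b=b-\chi\mathsf b\varphi,\qquad
\tilde b=\bar b+\chi\Phi'(A^n)^{-1}\xi .
\]
For $|z|\leq\ell$ they vanish, to leading order, on the translation mode
$(\Phi',B')$. Finally we set
\[
X=\eta u+\vartheta a_1n-\chi\Phi'(A^n)^{-1}k,\qquad
W=(1-\chi)(V_{\phi\phi}+\chi\sigma^2).
\]
We have $W\geq c(1-\chi)$ on $\supp\vartheta$, and $W\geq1/C_*$ elsewhere. The
dissipation is
\[
\cD=\int_{\TT^3}\rho\vartheta\big(|\xi|^2+W\varphi^2
+\alpha^{-1}|\bar b|^2\big)\dd x .
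\]

\subsection{The Basic Energy Inequality}

For $\delta>0$ define the current and the energy
\begin{gather*}
\mathcal J^\mu=\rho\Big[\tfrac12\big(\xi\cdot\xi+(W+\delta\vartheta)\varphi^2\big)
X^\mu-(X\cdot\xi+\delta\vartheta\varphi)\xi^\mu\Big],\\
\cE=\int_{\TT^3}\Big(\mathcal J^0+\tfrac12\eta T\rho\,\bar b\cdot A^0\bar b\Big)
\dd x .
\end{gather*}

\begin{lem}\label{lem:energy}
There is $\delta>0$, depending only on $V,\eta,\mathcal K$, such that the following
holds for small $\alpha$. The energy $\cE$ is equivalent to
$\int\rho|\bU|^2\dd x$, with constants $C_*$, and
\begin{equation}\label{eq:coercive}
\cE\geq c\int_{|z|\leq2\ell}\rho\big(|\xi|^2+\varphi^2
+\alpha^{-1}|\bar b|^2\big)\dd x .
\end{equation}
With $\mathcal I=\int\rho\chi\varphi\,k\cdot\tilde b\dd x$, smooth solutions of
\eqref{eq:lin} satisfy
\begin{equation}\label{eq:energy}
\begin{split}
\eps\ddt\cE+c\cD\leq{}&C_*\eps_*\cE-\delta\mathcal I
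+C\alpha\int_{\ell\leq|z|\leq2\ell}\rho\varphi^2\dd x\\
&+\int\rho\big(C_*|f_1||\bU|+\eta Tf_2\cdot\bar b\big)\dd x .
\end{split}
\end{equation}
All of this remains true if $A^\mu$ is replaced, in \eqref{eq:lin2} and in $\cE$,
by $A^\mu+\tilde A^\mu$, where $\tilde A^\mu$ is symmetric and
$|\tilde A|+|D\tilde A|\leq\eps$.
\end{lem}

\begin{proof}
Let $\mathbf 1$ be the indicator function of the complement of $\{|z|<\ell\}$.

\emph{Step 1: The vector field $X$.}
On $\supp\vartheta$ we have $X\equiv\eta u+\vartheta\kappa n+O(\alpha\vartheta)$,
and elsewhere $X=\eta u$. Hence $X$ is future-directed and timelike, with
\begin{equation}\label{eq:timelike}
-X\cdot X\geq\eta^2+\vartheta\kappa^2-C\alpha .
\end{equation}
The definition of $a_1$, together with $\Phi'\equiv0$ for $|z|\geq\ell$, gives
$X\cdot n\equiv-(1-\vartheta)\kappa$ on $\supp\vartheta$. Using
$\chi(1-\vartheta)=0$ we obtain, for $w=\rho G^2$,
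\begin{equation}\label{eq:X}
\begin{gathered}
DX\equiv O(\alpha\vartheta),\qquad X\cdot DW\equiv0,\\
-w^{-1}D\cdot(wX)\equiv\tau-\kappa\vartheta',\qquad
\tau:=\vartheta(1-\vartheta)\kappa^2\geq0 .
\end{gathered}
\end{equation}
Since $X$ is future-directed and timelike, the form
$\frac12X^0\xi\cdot\xi-(X\cdot\xi)\xi^0$ is positive definite. The term
$\delta\vartheta\varphi\xi^0$ in $\mathcal J^0$ is absorbed by Young's inequality if
$\delta$ is small. We fix such a $\delta\leq\eta^2/2$. Together with \eqref{eq:A},
this proves the statements on $\cE$.

\emph{Step 2: The field equation.}
We insert $D\varphi=\xi+\varphi D\log G$ and $b=\bar b+\chi\mathsf b\varphi$ in
\eqref{eq:lin1}. By \eqref{eq:transl}, the coefficient of $\varphi$ becomes
\[
V_{\phi\phi}+\chi k\cdot\mathsf b-(\chi\sigma)'-\chi^2\sigma^2-\kappa\chi\sigma
\equiv W-\chi'\sigma .
\]
The other terms are $-D\cdot\xi+(\eta u-\chi\sigma n)\cdot\xi+k\cdot\bar b$. With
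$v=\varphi/G$, we therefore have
\begin{equation}\label{eq:v}
-Gw^{-1}D\cdot(wDv)+X\cdot\xi+W\varphi+k\cdot\tilde b\equiv f_1+\chi'\sigma\varphi .
\end{equation}
We multiply by $X\cdot\xi+\delta\vartheta\varphi=G(X\cdot Dv+\delta\vartheta v)$
and use
\begin{align*}
-D\cdot(wDv)\,X\cdot Dv={}&D\cdot\Big[w\big(\tfrac12(Dv\cdot Dv)X
-(X\cdot Dv)Dv\big)\Big]\\
&+wD^\mu v\,(D_\mu X^\nu)D_\nu v-\tfrac12D\cdot(wX)\,Dv\cdot Dv .
\end{align*}
The remaining products are handled by the product rule. In view of \eqref{eq:X} the
result is
\begin{equation}\label{eq:field}
\begin{split}
&\rho^{-1}D\cdot\mathcal J+(X\cdot\xi)^2
+\big(\delta\vartheta+\tfrac\tau2\big)(\xi\cdot\xi+W\varphi^2)
+\tfrac12\delta\vartheta\tau\varphi^2\\
&\qquad\equiv(f_1-k\cdot\tilde b)(X\cdot\xi+\delta\vartheta\varphi)
+O(\alpha\vartheta)\big(|\xi|^2+\mathbf 1\varphi^2\big).
\end{split}
\end{equation}
By \eqref{eq:timelike} we have
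$\delta\vartheta\leq\delta\vartheta+\tau/2\leq-\frac34X\cdot X$. Evaluating in the
rest frame of $X$, we get
\[
(X\cdot\xi)^2+\big(\delta\vartheta+\tfrac\tau2\big)\xi\cdot\xi
\geq c\vartheta|\xi|^2 .
\]

\emph{Step 3: The fluid equation.}
We make the same substitution in \eqref{eq:lin2}. For $|z|\leq\ell$ the coefficient
of $\varphi$ is $\equiv0$, because $(\Phi',B')$ solves the planar linearized
equation. For $\ell\leq|z|\leq2\ell$ it is $O(1)$, because $A^\mu\mathsf b=O(1)$.
Elsewhere it is again $\equiv0$. Hence, by \eqref{eq:coeff},
\[
A^\mu D_\mu\bar b-TV_{\phi T}(u\cdot\xi)u\equiv f_2
+O(\vartheta)\big(|\xi|+|\bar b|+\mathbf 1|\varphi|\big).
\]
We multiply by $\eta T\bar b$. The derivative of $\rho$ contributes
$-\frac12\eta T\vartheta a_1\bar b\cdot A^n\bar b$, which is at least
$c\alpha^{-1}\vartheta|\bar b|^2$ by Lemma~\ref{lem:weak}. Thus
\begin{equation}\label{eq:fluid}
\begin{split}
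&\rho^{-1}D_\mu\big(\tfrac12\eta T\rho\,\bar b\cdot A^\mu\bar b\big)
+c\alpha^{-1}\vartheta|\bar b|^2
\leq\eta T^2V_{\phi T}(u\cdot\xi)(u\cdot\bar b)+\eta Tf_2\cdot\bar b\\
&\qquad+C\vartheta|\bar b|\big(|\xi|+|\bar b|+\mathbf 1|\varphi|\big)
+C_*\eps_*|\bU|^2 .
\end{split}
\end{equation}
A perturbation $\tilde A$ enters the divergence and otherwise affects only the last
term.

\emph{Step 4: The coupling.}
We have
\[
(k\cdot\tilde b)(X\cdot\xi)\equiv\eta T^2V_{\phi T}(u\cdot\bar b)(u\cdot\xi)
+O(\vartheta)\big(|\bar b||\xi|+\alpha|\xi|^2\big).
\]
So the coupling terms without a factor $\vartheta$ cancel in the sum of
\eqref{eq:field} and \eqref{eq:fluid}. Of the term
$\delta\vartheta\varphi\,k\cdot\tilde b$ we keep $\delta\chi\varphi\,k\cdot\tilde b$.
The rest is bounded by $C\vartheta\mathbf 1|\varphi|(|\bar b|+\alpha|\xi|)$.

By Young's inequality, for small $\alpha$ all errors with a factor $\vartheta$ are
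bounded by
\[
\tfrac c2\alpha^{-1}\vartheta|\bar b|^2
+C\alpha\vartheta\big(|\xi|^2+\mathbf 1\varphi^2\big).
\]
This is absorbed by the dissipation, except for $C\alpha\varphi^2$ on
$\ell\leq|z|\leq2\ell$. Multiplication by $\rho$ and integration give
\eqref{eq:energy}.
\end{proof}

\subsection{The Displacement of the Wall}

The dissipation does not control the component of $\varphi$ along $\Phi'$. Fix
$\omega\in C_0^\infty(-1,1)$ with integral $1$ and define
\[
h(y)=\int\omega(z)\frac{\varphi}{\Phi'}\dd z .
\]
Let $\|\cdot\|$ be the norm of $L^2(\{|z|\leq2\ell\},\rho\dd x)$ at a fixed time.

\begin{lem}\label{lem:hardy}
We have $\|h\Phi'\|^2\leq C\cE$ and
\[
\|\varphi-h\Phi'\|^2+\|\Phi'Dh\|^2
+\int_{\ell\leq|z|\leq2\ell}\rho\varphi^2\dd x\leq C\cD+C_*\eps_*\cE .
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:coercive}. For $|z|\leq2\ell$ we have
\[
\Phi'D(\varphi/\Phi')\equiv\xi-(1-\chi)\sigma n\varphi .
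\]
Hence $\|\Phi'D(\varphi/\Phi')\|^2\leq C\cD+C_*\eps_*\cE$. Differentiation under the
integral defining $h$ gives the bound for $Dh$.

Put $\pi=\sqrt{\rho_0}\,|\Phi'|$. By \eqref{eq:roots} and \eqref{eq:uniform},
$\pi(z)/\pi(z')\leq Ce^{-2m|z-z'|}$ whenever $z'$ lies between $z$ and a point of
$[-1,1]$. We write $\varphi/\Phi'-h$ as an integral of $(\varphi/\Phi')'$ and apply
Young's convolution inequality in $z$. This yields
$\|\varphi-h\Phi'\|\leq C\|\Phi'(\varphi/\Phi')'\|$.

The bound for the last term follows because $\pi\leq Ce^{-2m|z|}$ and
$e^{-m\ell}=\eps$.
\end{proof}

\begin{lem}\label{lem:flux}
For a smooth solution of \eqref{eq:lin} there is a function $\widetilde\cE(t)$ with
$|\widetilde\cE|\leq C\sqrt\alpha\,\cE$ and
\begin{equation}\label{eq:flux}
\Big|\mathcal I-\eps\ddt\widetilde\cE\Big|\leq C\sqrt\alpha\,\cD+C_*\eps_*\cE
+C_*\|\sqrt\rho f\|_{L^2}\cE^{1/2}.
\end{equation}
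\end{lem}

\begin{proof}
We write $\approx$ for equality up to the right-hand side of \eqref{eq:flux}.

\emph{Step 1: The normal flux.}
Let $S^{\mu\nu}$ be the linearization of $\Theta^{\mu\nu}$ at $U_A$ in the direction
$(\varphi,b)$, and put $j^\nu=n_\mu S^{\mu\nu}$. For $|z|\leq2\ell$,
\eqref{eq:transl} gives
\[
j\equiv A^nb+l\varphi+\Phi'D\varphi
\equiv A^n(b-\mathsf b\varphi)+\Phi'(D\varphi-\sigma n\varphi).
\]
Hence $\tilde b\equiv(A^n)^{-1}j+(1-\chi)\mathsf b\varphi$.

Since $\|\tilde b\|^2\leq C\alpha\cD$, Lemma~\ref{lem:hardy} allows us to replace
the factor $\varphi$ in $\mathcal I$ by $h\Phi'$. After that, the term with $1-\chi$
contributes $O(\eps\cE)$. So
\[
\mathcal I\approx\int h\chi\,Y'\cdot j\dd x,\qquad
Y(z,y)=\int_{-\infty}^z\rho_0\Phi'(A^n)^{-1}k\dd z' .
\]
For $z\leq0$ we have $|Y|\leq C\alpha\rho_0|\Phi'|$. For $z\geq0$ we have
$|Y|\leq C\alpha$ and $\rho_0\geq e^{2mz}$. Thus
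\[
|Y|\leq C\alpha\sqrt{\rho_0}\,e^{-m|z|},\qquad
|\partial_yY|\leq C_*(1+|z|)\sqrt{\rho_0}\,e^{-m|z|}.
\]
As $h$ does not depend on $z$, it follows that for every function $F$
\begin{equation}\label{eq:Y}
\int\chi|h||Y||F|\dd x\leq C\alpha\|h\Phi'\|\,\|F\|,\qquad
\int\chi|Dh||Y||F|\dd x\leq C\alpha\|\Phi'Dh\|\,\|F\| .
\end{equation}

\emph{Step 2: Conservation.}
Linearization of \eqref{eq:cons} gives
$D_\mu S^{\mu\nu}\equiv f_2^\nu-f_1D^\nu\phi_A$. We test this with $h\chi Y_\nu$.
The terms containing $\eps\partial_yY$ are negligible. So are those containing
$\chi'$, since $e^{-m|z|}\leq\eps$ on its support. Therefore
\begin{equation}\label{eq:test}
\mathcal I\approx\eps\ddt\int h\chi Y_\nu S^{0\nu}\dd x
-\int\chi(D_\mu h)Y_\nu S^{\mu\nu}\dd x .
\end{equation}
In terms of the modified unknowns,
\[
S^{\mu\nu}\equiv P^{\mu\nu}(z,y)\varphi+O\big(\alpha^{-1}|\bar b|+|\xi|\big),
\qquad|P|\leq C,\quad|\partial_yP|\leq C_* .
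\]
By \eqref{eq:Y} and \eqref{eq:coercive}, the first integral in \eqref{eq:test} is
$O(\sqrt\alpha\,\cE)$. By \eqref{eq:Y} and Lemma~\ref{lem:hardy}, we may replace $S$
by $Ph\Phi'$ in the second. It then becomes
\[
\tfrac12\int Q\cdot D(h^2)\dd x,\qquad
Q^\mu=\chi\Phi'Y_\nu P^{\mu\nu}=O(\alpha e^{-m|z|}).
\]

Since $Z\cdot Dh=0$, we can replace $Q$ by $\widetilde Q=Q-(Q\cdot n)Z$. This field
is tangent to the level sets of $r$, so that
$|D\cdot\widetilde Q|\leq C_*\eps(1+|z|)e^{-m|z|}$. Hence
\[
\tfrac12\int\widetilde Q\cdot D(h^2)\dd x
\approx\eps\ddt\int\tfrac12\widetilde Q^0h^2\dd x ,
\]
and the last integral is $O(\alpha\cE)$. The lemma holds with
$\widetilde\cE=\int(h\chi Y_\nu S^{0\nu}-\frac12\widetilde Q^0h^2)\dd x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
We insert Lemmas~\ref{lem:hardy} and \ref{lem:flux} in \eqref{eq:energy}. If
$\alpha_0$ is small in terms of $V,\eta,\mathcal K$, the terms $C\sqrt\alpha\,\cD$
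are absorbed, and $\cE_\sharp=\cE+\delta\widetilde\cE$ lies between $\cE/2$ and
$2\cE$. We obtain
\[
\ddt\cE_\sharp\leq C_*|\log\eps|\,\cE_\sharp
+C_*\eps^{-1}\|\sqrt\rho f\|_{L^2}\cE_\sharp^{1/2}.
\]
Gronwall's inequality and $\eps^{C_*}\leq\rho\leq\eps^{-C_*}$ give the claim.
\end{proof}

\section{Higher Order Estimates and Convergence for Detonations}\label{sec:smooth}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $U_A$ be given by Proposition~\ref{prop:approx}, and put
$(\varphi,b)=U_\eps-U_A$. With $\tilde A^\mu=A^\mu(U_\eps)-A^\mu(U_A)$ we have
\begin{equation}\label{eq:error}
\cL(\varphi,b)+(0,\tilde A^\mu D_\mu b)=-\mathcal P(U_A)+\mathcal Q .
\end{equation}
Here $\mathcal Q$ is a smooth function of $(U_A,DU_A,\bU)$ that vanishes to second
order at $\bU=0$.

Let $\mathcal M(t)=\sup_{[0,t]}\|\bU\|_{H^3}$, and consider a time interval on which
$\mathcal M\leq\eps^2$. On it, $|\tilde A|+|D\tilde A|\leq\eps$ by Sobolev embedding
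and, for the time derivative, by the equation.

\emph{Step 1: Lowest order.}
We move the term with $\tilde A$ to the right-hand side. Theorem~\ref{thm:lin} gives
\begin{equation}\label{eq:low}
\|\bU(t)\|_{L^2}\leq C_*\eps^{-K_0}\big(\eps^N+\mathcal M(t)^2\big).
\end{equation}

\emph{Step 2: Derivatives.}
Let $\gamma$ be a spatial multi-index of length $i\in\{1,2,3\}$. We apply $D^\gamma$
to \eqref{eq:error} and eliminate $D_0b$ from the commutators by means of the
equation. Then $D^\gamma(\varphi,b)$ solves \eqref{eq:lin} with coefficients
$A^\mu+\tilde A^\mu$ and a source $f^\gamma$. By \eqref{eq:coeff}, and since
$(A^0)^{-1}A^\mu=O(1)$ on $\supp\vartheta$,
\[
|f_1^\gamma|\leq F_i,\qquad
|f_2^\gamma|\leq(C\vartheta+C_*\eps_*)\sum_{|\gamma'|=i}|D^{\gamma'}b|+F_i ,
\]
where
\[
F_i=C_*\sum_{|\gamma'|<i}|D^{\gamma'}\bU|+F,\qquad
\|F\|_{L^2}\leq C_*(\eps^N+\mathcal M^2).
\]
The function $F$ collects the residual and the nonlinear terms. These contain at
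most three derivatives of $\bU$ and are estimated by the Moser inequalities.

Let $\cE_i$ and $\cD_i$ be the sums over $|\gamma|=i$ of the energies and
dissipations of $D^\gamma(\varphi,b)$. We apply Lemma~\ref{lem:energy} and sum. The
function $D^\gamma\varphi$ is a component of a derivative of $\bU$ of order $i-1$.
So the second and third terms on the right of \eqref{eq:energy} are bounded by
$C_*(\cE_{i-1}\cE_i)^{1/2}$.

In the source we write
$D^{\gamma'}b=\overline{D^{\gamma'}b}+\chi\mathsf bD^{\gamma'}\varphi$. The term with
$C\vartheta$ then contributes at most $C\alpha\cD_i+C_*(\cE_{i-1}\cE_i)^{1/2}$. The
first part is absorbed if $\alpha_0$ is small. Therefore
\[
\ddt\cE_i\leq C_*|\log\eps|\,\cE_i+\eps^{-C_*}\cE_i^{1/2}
\Big(\sum_{i'<i}\cE_{i'}^{1/2}+\eps^N+\mathcal M^2\Big).
\]

\emph{Step 3: Continuation.}
Starting from \eqref{eq:low}, we apply Gronwall's inequality for $i=1,2,3$. We find
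$K\geq3$, independent of $N$, such that for small $\eps$
\[
\mathcal M(t)\leq\eps^{1-K}\big(\eps^N+\mathcal M(t)^2\big).
\]
Let $N\geq2K$. As long as $\mathcal M\leq\eps^{N-K}$, this improves to
$\mathcal M\leq2\eps^{N-K+1}$. By continuity and the continuation criterion of
Section~\ref{sec:sym}, the solution exists on $[0,t_*]$ and satisfies the first
bound in \eqref{eq:conv}. The second follows from Sobolev embedding and
Proposition~\ref{prop:approx}.
\end{proof}

\section{Convergence for Analytic Fronts}\label{sec:analytic}

We return to the coordinates $x=y+rn(y)$. Constants may now depend on all the data
of Theorem~\ref{thm:analytic}.

\subsection{Bounds for the Inner Expansion}

Let $\mathcal Y$ be a small neighborhood of $\{0\}\times\Gamma_0$ in the
complexification of $\Sigma$. We choose it so that all data are holomorphic near
$\overline{\mathcal Y}$ and the kernel bounds for \eqref{eq:green} hold there. Let
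$d(y)$ be the minimum of $1$ and the distance from $y$ to $\partial\mathcal Y$. With
$\Lambda=\max(1,2/m)$ we define, for $f(z,y)$ holomorphic in $y\in\mathcal Y$,
\[
|f|_j=\sum_{i=0}^6\frac1{i!}\sup_{z,y}
\frac{d(y)^j\,|\partial_z^if(z,y)|}{(\Lambda j+|z|)^j},
\]
where the denominator is $1$ for $j=0$. For $\lambda\in(0,1)$ let $\cA_\lambda$ be
the space of formal series $f=\sum\eps^jf_j$ with
$\|f\|_\lambda=\sum\lambda^j|f_j|_j<\infty$.

\begin{lem}\label{lem:algebra}
The space $\cA_\lambda$ is a Banach algebra. For small $\lambda$, the operators
$\eps$, $\eps z$, $\eps\nabla_\mu$, and $\eps\int_0^z\nabla_\mu$ have norm at most
$C\lambda$. The map $f\mapsto(\varphi,\varphi',b,s)$ given by $\mathcal R$ has norm
at most $C$.
\end{lem}

\begin{proof}
Leibniz' rule gives $|f\tilde f|_{i+j}\leq|f|_i|\tilde f|_j$. The bounds for $\eps$,
$\eps z$, and $\eps\int_0^z$ are immediate. Consequently, let $F(z,r,y,\eps)$ be
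holomorphic in $(r,y,\eps)$ for small $r,\eps$, with bounded $z$-derivatives up to
order six. Then $F(z,\eps z,y,\eps)$ is bounded in $\cA_\lambda$, uniformly for
small $\lambda$. This applies to the coefficients of $\nabla_\mu$.

Let $\partial_y$ be a holomorphic vector field near $\overline{\mathcal Y}$.
Cauchy's estimate along its flow, on a disc of radius $d(y)/(C(j+1))$, gives
Nagumo's inequality
\[
d(y)^{j+1}|\partial_yf(z,y)|\leq C(j+1)\sup_{\mathcal Y}d^j|f(z,\cdot)| .
\]
Both $(j+1)(\Lambda j+|z|)^j$ and the modulus of its integral from $0$ to $z$ are at
most $(\Lambda(j+1)+|z|)^{j+1}$. This bounds $\eps\partial_y$ and
$\eps\int_0^z\partial_y$. The operators containing $\nabla_\mu$ reduce to these by
the product rule.

Finally,
\[
(\Lambda j+|z'|)^j\leq e^{|z-z'|/\Lambda}(\Lambda j+|z|)^j .
\]
Since $1/\Lambda\leq m/2$, the operators in \eqref{eq:green} and the functional
defining $s$ are bounded uniformly in $j$. The $z$-derivatives are estimated from
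the differential equations.
\end{proof}

Choose smooth functions $\chi_\pm(z)$ with $\chi_++\chi_-=1$ and $\chi_\pm=1$ for
$\pm z\geq1$. Put
\[
\widehat U(z,r,y)=U_0(z,y)+\sum_\pm\chi_\pm(z)\big(U^\pm(r,y)-U^\pm(0,y)\big).
\]
For real arguments near $\Sigma$ we have $\widehat U(r/\eps,r,y)=U^{(0)}+O(\eps)$.

\begin{prop}\label{prop:gevrey}
For some $\lambda>0$, the formal solution of Lemma~\ref{lem:formal} equals
$(\widehat U(z,\eps z,y),0)+\eps\mathbf W$ with $\mathbf W\in\cA_\lambda$.
\end{prop}

\begin{proof}
\emph{Step 1: The residual.}
We claim that $(\widehat U(z,\eps z,y),0)$ solves \eqref{eq:inner} up to
$\eps\mathbf F$, with $\|\mathbf F\|_\lambda\leq C$ uniformly for small $\lambda$.

The residual in \eqref{eq:inner1} is a function of $(z,r,y,\eps)$ as in the proof of
Lemma~\ref{lem:algebra}. At $\eps=0$ it vanishes for $r=0$, by \eqref{eq:planar}.
At $\eps=0$ it also decays exponentially in $z$, since $V_\phi(U^\pm)=0$. So it has
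the form $rF_1+\eps F_2=\eps(zF_1+F_2)$, where $zF_1$ and $F_2$ are again functions
of that type.

We estimate the residual in \eqref{eq:inner2} on each half-line $\pm z\geq0$. The
tensor $\Theta_f(U^\pm(\eps z,y))$ satisfies \eqref{eq:inner2} exactly with $s=0$.
Hence the residual is
\[
n_\mu\Delta^{\mu\nu}+\eps\int_0^z\nabla_\mu\Delta^{\mu\nu}\dd z',\qquad
\Delta=\Theta(\widehat U)-\Theta_f(U^\pm)=\Delta_0(z,r,y)+\eps\Delta_1 .
\]
Here $\Delta_0$ decays exponentially, and $n_\mu\Delta_0^{\mu\nu}=0$ at $r=0$. So
the first term is treated as before. By the decay, $\int_0^z\nabla_\mu\Delta_0^{\mu\nu}$
is bounded in $\cA_\lambda$. By Lemma~\ref{lem:algebra}, so is
$\eps\int_0^z\nabla_\mu\Delta_1^{\mu\nu}$. This proves the claim.

\emph{Step 2: Contraction.}
Let $\mathbf V=(U-U_0,s)$, where we include $\partial_z(\phi-\Phi)$ in the norm. Then
\eqref{eq:inner} reads $\cL_0\mathbf V=\mathcal N(\mathbf V)$. The map $\mathcal N$
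is built from analytic functions and the operators of Lemma~\ref{lem:algebra}. Each
of its terms is at least quadratic in $\mathbf V$ or contains one of the operators
of norm $C\lambda$. Hence its differential satisfies
$\|\mathrm d\mathcal N(\mathbf V)\|\leq C(\lambda+\|\mathbf V\|_\lambda)$ near $0$.

Put $\widehat{\mathbf V}=(\widehat U-U_0,0)$, so that
$\|\widehat{\mathbf V}\|_\lambda\leq C\lambda$. The linear operators involved commute
with multiplication by $\eps$. Thus $\mathbf V=\widehat{\mathbf V}+\eps\mathbf W$ is a
solution if
\[
\mathbf W=\mathcal R\Big(-\mathbf F+\int_0^1
\mathrm d\mathcal N(\widehat{\mathbf V}+\theta\eps\mathbf W)\mathbf W\dd\theta\Big).
\]
For small $\lambda$ the right-hand side is a contraction on a ball of fixed radius.
The resulting series has $\phi(0,y)=\Phi(0,y)$ and coefficients of polynomial growth.
By the uniqueness in Lemma~\ref{lem:inverse}, it is the series of
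Lemma~\ref{lem:formal}.
\end{proof}

\subsection{Exact Solutions}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
\emph{Step 1: Truncation.}
Fix a smaller complex neighborhood of $\{0\}\times\Gamma_0$ on which $d$ is bounded
below. There, for $|z|\leq N$ and $j\leq N$, Proposition~\ref{prop:gevrey} gives
\[
|\partial_z^iU_j|+|s_j|+|\mathbf W_j|\leq C(C_1N)^j,\qquad i\leq6 .
\]
Consider the sum of the terms of order at most $N$ as a polynomial in a complex
parameter $\eps$ with $|\eps|\leq ec_0/N$. If $c_0$ is small, this sum stays close to
$U_0$, and $|\eps z|\leq ec_0$ is small. Its residual in \eqref{eq:inner} is therefore
holomorphic in $\eps$. After shrinking the neighborhood once more, the residual is
bounded independently of $N$, together with four derivatives in $(z,y)$.

The residual vanishes to order $N+1$ at $\eps=0$. By the Schwarz lemma it is at most
$Ce^{-N}$ for $|\eps|\leq c_0/N$.

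For real $\eps>0$ we take $N=\lfloor c_0/\eps\rfloor$ and call the truncated sum
$U_A$. It is defined on a fixed neighborhood of $\{0\}\times\Gamma_0$ contained in
$\{|r|\leq c_0/2\}$. By \eqref{eq:cons} it satisfies there
\[
|D^\gamma\mathcal P(U_A)|\leq Ce^{-c_0/\eps}\quad(|\gamma|\leq3),\qquad
|D^\gamma U_A|\leq C\quad(|\gamma|\leq5).
\]
The truncation of $\eps\mathbf W$ is $O(\eps)$, and the Taylor remainder of
$\widehat U$ is exponentially small. Hence $|U_A-U^{(0)}|\leq C\eps$.

\emph{Step 2: Correction.}
Let $\mathsf U_A=(\phi_A,D\phi_A,\beta_A)$. Choose $t_1>0$ and a smooth
$\chi_1\colon\TT^3\to[0,1]$, equal to $1$ near $\Gamma_0$, such that $U_A$ is defined
near $[-t_1,t_1]\times\supp\chi_1$. On $\TT^3$ we solve
\[
\chi_1\mathbb A^\mu(\mathsf U_A+\mathsf E)D_\mu\mathsf E+(1-\chi_1)D_0\mathsf E
=\chi_1\big(\mathbb F(\mathsf U_A+\mathsf E)
-\mathbb A^\mu(\mathsf U_A+\mathsf E)D_\mu\mathsf U_A\big)
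\]
with $\mathsf E(0)=0$. This system is symmetric hyperbolic. In the variables $x/\eps$
its coefficients have uniformly bounded derivatives up to order three, and its
right-hand side at $\mathsf E=0$ is $O(e^{-c_0/\eps})$.

Let $\mathcal M(t)=\sum_{|\gamma|\leq3}\|D^\gamma\mathsf E(t)\|_{L^2}$, with spatial
$\gamma$. While $\mathcal M\leq\eps^2$, Sobolev embedding and the equation give
$|\mathsf E|+|D\mathsf E|\leq C\eps^{1/2}$. The standard energy estimate then yields
\[
\mathcal M(t)\leq Ce^{(C_2|t|-c_0)/\eps}.
\]
By continuation, the solution exists for $|t|<t_0=\min(t_1,c_0/(2C_2))$ and is
exponentially small there.

Let $\mathcal O$ be the product of $(-t_0,t_0)$ with the interior of $\{\chi_1=1\}$.
In $\mathcal O$ the function $\mathsf U_A+\mathsf E$ solves \eqref{eq:first}, and the
constraint $\psi=D\phi$ propagates from $t=0$. Its components $(\phi,\beta)$ form the
required solution $U_\eps$.
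\end{proof}

\end{document}
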